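\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\N{\mathcal{N}}
\def\Tr{{\rm Tr}\,}
\def\te{\theta}
\def\vte{\vartheta}
\def\ep{\epsilon}
\def\del{\partial}
\def\bdel{\bar\partial}
\def\bD{\bar D}
\def\hn{\hat\nabla}
\def\cD{\mathcal{D}}
\def\bcD{\bar{\mathcal{D}}}
\def\A{\mathbb{A}}
\def\bA{\bar{\mathbb{A}}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\seta{\boldsymbol{\eta}}
\def\srho{\boldsymbol{\rho}}
\def\hf{\tfrac12}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\allowdisplaybreaks[1]

\begin{center}
{\Large\bf Holomorphic Superspace in Ten Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We write the non-abelian $\N=1,d=10$ super-Yang--Mills action as an integral over a full twisted superspace, using finitely many unconstrained prepotentials. For the $SU(4)$ holomorphic superspace, with one scalar and four vector supercharges, the prepotentials and the action are obtained in closed form. We prove that no finite set of auxiliary fields allows a fifth vector supercharge. We also solve the constraints of the $Spin(7)$ superspace with nine supercharges by eight prepotentials, and give its action to all orders as a formal power series.
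\end{abstract}

\section*{Introduction}

Superspace perturbation theory starts from an action in unconstrained superfields. For ten-dimensional super-Yang--Mills theory, a finite Lorentz covariant set of auxiliary fields does not exist \cite{SR}. One must either accept infinitely many component fields, as in harmonic and pure spinor superspaces \cite{BHS,Ced}, or keep only part of the symmetry manifest. We follow the second route.

Marcus, Sagnotti and Siegel wrote the theory with four-dimensional superfields, which makes four supercharges manifest \cite{MSS,AGW}. To our knowledge, this is the largest number reached so far by a local non-abelian $d=10$ action in finitely many unconstrained superfields. Nine supercharges close off shell in components \cite{Berk,BBBM}, a number recently re-examined in \cite{HG}. The constraints of the corresponding superspace were solved in terms of component fields in \cite{BBM}. The action of \cite{BBBM}, however, is an integral of constrained superfields over two odd coordinates only. An integral over all nine requires prepotentials, whose construction was left open in \cite{BBM,BM}.

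Baulieu and Martin proposed to approach this problem through an $SU(4)$ holomorphic superspace \cite{BM}. They worked out its four-dimensional analogue, with $1+2$ supercharges, and gave prepotentials in the abelian case. Baulieu later studied an $SU(5)$ algebra of $1+5$ supercharges in ten dimensions \cite{B5}. It closes modulo the equations of motion, and he anticipated a superspace for it.

We obtain three results for the ten-dimensional theory.
\begin{enumerate}
\item The $SU(4)$ holomorphic superspace with $1+4$ supercharges exists for any gauge group. Seven unconstrained superfields solve its constraints, and the action is the closed expression (\ref{main}).
\item The algebra with $1+5$ supercharges cannot be closed off shell by finitely many auxiliary fields. The first result is thus the last member of the series begun in \cite{BM}.
\item Eight unconstrained superfields solve the non-abelian constraints with nine supercharges. The action is the full superspace integral (\ref{nine}).
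\end{enumerate}
The third result is a power series in the prepotentials, local at each order, and we make no claim about its convergence. In the first two, the fields are complexified and no reality condition is imposed. The whole discussion is classical; gauge fixing is not treated.

Section 1 gives the off-shell multiplet and its action in components. Section 2 defines the superspace and solves its constraints. Section 3 expresses the action and its gauge invariance with the prepotentials. Section 4 proves the obstruction for $SU(5)$, and Section 5 treats nine supercharges.

\section{Holomorphic $\N=1,d=10$ Yang--Mills supersymmetry}

We take $m,n,p,q,r=1,\dots,5$ and $a,b,c,d,e=1,\dots,4$, with $\ep_{12345}=\ep^{12345}=1$ and $\ep_{abcd}=\ep_{abcd5}$. Antiholomorphic indices are written upstairs, so that superscripts on derivatives and supercharges are never powers. Brackets are graded, $\Tr$ is an invariant form on the gauge algebra, and $\simeq$ denotes equality up to total derivatives. With $D_m=\del_m+A_m$ and $\bD^m=\bdel^m+\bar A^m$, we set
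\be
F_{mn}=[D_m,D_n],\qquad \bar F^{mn}=[\bD^m,\bD^n],\qquad K=[\bD^m,D_m]
\ee
The gaugino decomposes under $SU(5)$ into $\eta$, $\Psi_m$ and $\chi^{mn}=-\chi^{nm}$. We define $R_{mn}=\hf\ep_{mnpqr}\bD^p\chi^{qr}$. The twisted action is \cite{B5}
\be\label{sym}
S_{SYM}=\int\Tr\Bigl(\hf\bar F^{mn}F_{mn}+T(T-K)-\chi^{mn}D_m\Psi_n+\eta\bD^m\Psi_m+\tfrac14\chi^{mn}R_{mn}\Bigr)
\ee
Eliminating the auxiliary field $T$ gives the Yang--Mills Lagrangian, since $\tfrac14\Tr F_{\mu\nu}F^{\mu\nu}\simeq\Tr(\bar F^{mn}F_{mn}-\hf K^2)$. The other terms form the Dirac Lagrangian. Their three coefficients only fix the normalizations of the three fermions.

\subsection{The off-shell multiplet}

We add eight bosons $B_a,\rho^a$ and two fermions $\rho,\zeta$. Modulo gauge transformations, there are then $18$ bosonic and $18$ fermionic components. The scalar supersymmetry $Q$ and the vector supersymmetry $Q^e$ are the odd derivations
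\be\label{laws}
\begin{aligned}
QA_m&=\Psi_m & Q^eA_m&=\delta^e_m\eta\\
Q\bar A^a&=0,\quad Q\bar A^5=\rho & Q^e\bar A^m&=\chi^{em}\\
Q\Psi_m&=0 & Q^e\Psi_m&=[\bD^e,D_m]-\delta^e_mT\\
Q\eta&=T,\quad QT=0 & Q^e\eta&=0,\quad Q^eT=\bD^e\eta\\
Q\chi^{ab}&=\bar F^{ab} & Q^e\chi^{ab}&=\ep^{eabc}B_c\\
Q\chi^{a5}&=\bar F^{a5}-\rho^a & Q^e\chi^{a5}&=\hf\ep^{eabc}F_{bc}\\
QB_a&=R_{a5} & Q^eB_a&=\delta^e_a\zeta\\
Q\zeta&=\bD^aB_a+\tfrac18\ep_{abcd}[\chi^{ab},\chi^{cd}]\qquad & Q^e\zeta&=0\\
Q\rho&=0 & Q^e\rho&=\rho^e\\
Q\rho^a&=\bD^a\rho & Q^e\rho^a&=\hf\ep^{eabc}(2D_b\Psi_c-R_{bc})
\end{aligned}
\ee
Section 2 shows that, without use of any equation of motion,
\be\label{alg}
\{Q,Q\}=0,\qquad \{Q,Q^a\}=\bD^a,\qquad \{Q^a,Q^b\}=0
\ee
where $\bD^a$ acts by commutator on the connection. The action is
\be\label{comp}
S=Q\!\int\! Z+S_1,\qquad
\begin{aligned}
Z&=\Tr\bigl(\hf\chi^{mn}F_{mn}+\eta(T-K)\bigr)\\
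S_1&=\int\Tr\bigl(\tfrac14\chi^{mn}R_{mn}+\rho^aB_a-\rho\zeta\bigr)
\end{aligned}
\ee
Using $QK=\bD^m\Psi_m-D_5\rho$, one finds
\be\label{aux}
S=S_{SYM}+\int\Tr\Bigl(\rho^a(B_a-F_{a5})-\rho(\zeta+D_5\eta)\Bigr)
\ee
The new fields are therefore auxiliary, with $\rho=\rho^a=0$, $B_a=F_{a5}$ and $\zeta=-D_5\eta$ on shell. For these values, $Q\chi^{mn}=\bar F^{mn}$ and $Q^e\chi^{mn}=\hf\ep^{emnqr}F_{qr}$. These are the twisted supersymmetries of \cite{B5}, up to normalization.

\subsection{Invariance of the action}

For any odd derivation $\sigma$,
\be\label{varI}
\sigma\,\Tr\tfrac14\chi^{mn}R_{mn}\simeq\Tr\Bigl(\hf(\sigma\chi^{mn})R_{mn}-\tfrac18\ep_{mnpqr}\chi^{mn}[\sigma\bar A^p,\chi^{qr}]\Bigr)
\ee
Note that $\Tr x[y,z]$ is totally symmetric when $x,y,z$ are odd.

Take $\sigma=Q$. The Bianchi identity gives $\Tr\bar F^{mn}R_{mn}\simeq0$, so (\ref{varI}) reduces to
\[
-\Tr\bigl(\rho^aR_{a5}+\tfrac18\ep_{abcd}\,\rho[\chi^{ab},\chi^{cd}]\bigr)
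\]
The variation of $\Tr(\rho^aB_a-\rho\zeta)$ is the opposite of this, up to $\bdel^a\Tr\rho B_a$. Hence $QS_1=0$ and $QS=0$.

Take $\sigma=Q^e$. The cubic term in (\ref{varI}) is a contraction of the six-form $\Tr\chi\wedge[\chi\wedge\chi]$, which vanishes in five complex dimensions. The two terms $\rho^e\zeta$ cancel, and
\be\label{QeS1}
\begin{split}
Q^eS_1&=\hf\ep^{eabc}\int\Tr\Bigl(B_aR_{bc}+F_{bc}R_{a5}+B_a(QF_{bc}-R_{bc})\Bigr)\\
&=Q\int\hf\ep^{eabc}\,\Tr B_aF_{bc}
\end{split}
\ee
On the other hand, $Q^eK=\bD^e\eta-D_m\chi^{em}$, so that
\be
\begin{split}
Q^e\,\Tr\hf\chi^{mn}F_{mn}&\simeq\Tr\Bigl(\hf\ep^{eabc}(B_a+F_{a5})F_{bc}+\eta D_m\chi^{em}\Bigr)\\
Q^e\,\Tr\eta(T-K)&=-\Tr\eta D_m\chi^{em}
\end{split}
\ee
The term $\ep^{eabc}\Tr F_{a5}F_{bc}$ is a component of $\Tr F\wedge F$, and thus a total derivative. It follows that $Q^e\!\int\! Z=\int\hf\ep^{eabc}\Tr B_aF_{bc}$. Since $Q$ and $Q^e$ anticommute on gauge invariant integrals, (\ref{QeS1}) gives $Q^eS=0$.

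\section{$\N=1,d=10$ holomorphic superspace}

\subsection{Definition and constraints}

The odd coordinates are $\te$ and $\vte_a$. The superspace derivatives are
\be
\nabla=\frac{\del}{\del\te}+\vte_a\bdel^a,\qquad\nabla^a=\frac{\del}{\del\vte_a},\qquad\{\nabla,\nabla^a\}=\bdel^a
\ee
They anticommute with the supercharges $\del/\del\te$ and $\del/\del\vte_a-\te\bdel^a$. We introduce the connections
\be
\hn=\nabla+\C,\qquad\hn^a=\nabla^a+\Gamma^a,\qquad\cD_m=\del_m+\A_m,\qquad\bcD^m=\bdel^m+\bA^m
\ee
and write $\F_{mn}=[\cD_m,\cD_n]$. The constraints are
\begin{gather}
\{\hn,\hn\}=0,\qquad\{\hn^a,\hn^b\}=0,\qquad\{\hn,\hn^a\}=\bcD^a,\qquad[\hn^a,\cD_m]=\delta^a_m\,\seta\label{c1}\\
\{\hn^a,[\hn^b,\bcD^5]\}=\hf\ep^{abcd}\,\F_{cd}\label{c2}
\end{gather}
The first line has the same form as the four-dimensional constraints of \cite{BM}. The second has no counterpart there. We do not require $[\hn,\bcD^5]$ to vanish. That condition will be an equation of motion.

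The fields of Section 1 are the lowest components of $\A_m$, $\bA^m$, $\seta$ and of
\be\label{defs}
\begin{gathered}
\boldsymbol\Psi_m=[\hn,\cD_m],\qquad\boldsymbol\chi^{am}=[\hn^a,\bcD^m],\qquad\mathbb T=\hn\seta,\qquad\srho=[\hn,\bcD^5]\\
\srho^a=\hn^a\srho,\qquad\hn^a\boldsymbol\chi^{bc}=\ep^{abcd}\,\mathbb B_d,\qquad\hn^a\mathbb B_b=\delta^a_b\,\boldsymbol\zeta
\end{gathered}
\ee
The tensor structures in the last two definitions follow from $\{\hn^a,\hn^b\}=0$. So does $\hn^a\seta=0$, by acting on $\cD_b$ with $b\ne a$.

The operators $\hn,\hn^a$ induce $Q,Q^a$ on the components, and satisfy (\ref{alg}). Each entry of (\ref{laws}) is then either a constraint, a definition, or a consequence of (\ref{alg}). The three least immediate ones are obtained as follows. From $B_1=-Q^2\chi^{34}$ one gets $QB_1=-\bD^2\chi^{34}+Q^2\bar F^{34}=R_{15}$. From $\zeta=Q^1B_1$ one gets $Q\zeta=\bD^1B_1-Q^1R_{15}$. From $\rho^a=\bar F^{a5}-Q\chi^{a5}$ one gets
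\[
Q^e\rho^a=\hf\ep^{eabc}\,QF_{bc}-\bigl(\bD^e\chi^{a5}+\bD^a\chi^{5e}+\bD^5\chi^{ea}\bigr)
\]
To establish off-shell closure, it remains to see that the constraints leave all these components arbitrary.

\subsection{Resolution of the constraints}

We use the operators and the monomial
\be
\Delta=\nabla^1\nabla^2\nabla^3\nabla^4,\qquad\Delta_a=\tfrac16\ep_{abcd}\nabla^b\nabla^c\nabla^d,\qquad\omega=\vte_4\vte_3\vte_2\vte_1
\ee
They obey $\nabla^a\Delta_b=-\Delta_b\nabla^a=\delta^a_b\Delta$, $\Delta\omega=1$ and $\Delta_a\omega=\vte_a$.

The connection $\Gamma^a$ is flat along the odd directions $\vte_a$, so we gauge it to zero. \emph{The general solution of (\ref{c1}) and (\ref{c2}) is then}
\be\label{sol}
\begin{gathered}
\C=e^{-V}\nabla e^{V},\qquad\bA^a=\nabla^a\C,\qquad\A_a=\Delta_aP,\qquad\seta=\Delta P\\
\A_5=\Delta N,\qquad\bA^5=\Delta_aN^a+Y_1+Y_2
\end{gathered}
\ee
\emph{where $V,N$ are even and $P,N^a$ are odd unconstrained superfields, and}
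\be
Y_1=-\del_a\nabla^aP,\qquad Y_2=\hf[\nabla^aP,\Delta_aP]-[P,\Delta P]
\ee

Indeed, the first constraint determines $\C$ from its $\te$-independent part $\tilde c(\vte)$, which is arbitrary. The choice $V=\te\tilde c$ reproduces it. The last constraint in (\ref{c1}) gives $\A_m=\alpha_m+\delta^a_m\vte_a\seta$, where $\alpha_m$ and $\seta$ are arbitrary and independent of $\vte$. This is (\ref{sol}) with $P=\omega\seta-(\nabla^a\omega)\alpha_a$ and $N=\omega\alpha_5$. Conversely, every $V,P,N$ satisfies (\ref{c1}).

The constraint (\ref{c2}) is an inhomogeneous linear equation for $\bA^5$. By covariance it is enough to check the component $\nabla^3\nabla^4\bA^5=\F_{12}$. From $\nabla^3\nabla^4\nabla^c=\delta^c_2\Delta_1-\delta^c_1\Delta_2$, we obtain
\be
\begin{split}
\nabla^3\nabla^4\,Y_1&=\del_1\A_2-\del_2\A_1\\
\nabla^3\nabla^4\,[\nabla^cP,\A_c]&=2[\A_1,\A_2]+2[\nabla^3\nabla^4P,\seta]\\
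\nabla^3\nabla^4\,[P,\seta]&=[\nabla^3\nabla^4P,\seta]
\end{split}
\ee
Thus $Y_1+Y_2$ is a particular solution. The homogeneous solutions are $\beta+\vte_a\beta^a$, with $\beta,\beta^a$ independent of $\vte$. They equal $\Delta_aN^a$ for $N^a=\omega\beta^a-\tfrac14(\nabla^a\omega)\beta$. This proves (\ref{sol}).

The free data can now be listed. The coefficients of $\tilde c$ are $c$, $\bar A^a$, $\chi^{ab}$, $B_a$ and $\zeta$, with $\mathbb B_a=-\Delta_a\C$ and $\boldsymbol\zeta=-\Delta\C$. The lowest one, $c$, is shifted away by a super-gauge transformation with parameter proportional to $\te$. The two components in $\te$ of $\alpha_m$, $\seta$, $\beta$ and $\beta^a$ determine, in a triangular way, the pairs
\[
(A_m,\Psi_m),\qquad(\eta,T),\qquad(\bar A^5,\rho),\qquad(\chi^{a5},\rho^a)
\]
All the fields of Section 1 are thus arbitrary, and (\ref{alg}) holds off shell.

\section{Prepotentials and the superspace action}

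\subsection{The action}

The measure is $\int d\te\,d^4\vte=\nabla\Delta$, evaluated at $\te=\vte=0$. Let $\C_t=e^{-tV}\nabla e^{tV}$. \emph{The component action (\ref{comp}), evaluated on the solution (\ref{sol}), is equal to}
\be\label{main}
\boxed{\;\begin{aligned}
S=\int d^{10}x\,d\te\,d^4\vte\ \Tr\Bigl(\,&\C\,\bA^5+\int_0^1\!dt\,V\bdel^5\C_t+\seta\,\nabla P\\
&+N\bigl(\bcD^5\seta-\cD_a\nabla^a\bA^5\bigr)\\
&-\del_5P\,\bigl(\Delta_aN^a+\hf Y_1+\tfrac13Y_2\bigr)\Bigr)
\end{aligned}\;}
\ee
The first two terms form a gauged Wess--Zumino--Witten action, similar to the one in \cite{MSS}. The others are polynomial.

The derivation uses the following remark twice. The functional derivative of a supersymmetric functional of unconstrained superfields is again a superfield. It is therefore fixed by its lowest component, which one obtains by varying only the highest component of the argument.

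We first find the dependence on $V$. Put $\xi=e^{-V}\delta e^V$, so that $\delta\C=\hn\xi$, and choose $\xi=\te\omega u(x)$ with $u$ odd. The only component field that changes is $\zeta$, by $-u$. Equation (\ref{aux}) gives $\delta S=-\int\Tr u\rho$. For an arbitrary variation, therefore,
\be\label{dV}
\delta S=-\int d^{10}x\,d\te\,d^4\vte\ \Tr\xi\,\srho,\qquad\srho=\hn\bA^5-\bdel^5\C
\ee
Along the path $tV$ one has $\xi=V\,dt$ and $\nabla V+[\C_t,V]=\del_t\C_t$. Integrating (\ref{dV}) from $t=0$ to $t=1$, with one integration by parts, yields the first two terms of (\ref{main}).

It remains to compute $S$ at $V=0$. There $\bar A^a$, $\chi^{ab}$, $B_a$ and $\zeta$ vanish, so that $S_1=0$ and $S=\nabla\!\int\! Z$. Writing $Z$ as a superfield and separating its dependence on $\A_5$, we have
\be\label{Z0}
\begin{split}
Z&\simeq\Tr\seta\bigl(\nabla\seta-\bdel^a\A_a\bigr)+\Tr\A_5\bigl(\bcD^5\seta-\cD_a\nabla^a\bA^5\bigr)+J(\bA^5)\\
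J(W)&=\Tr\bigl(\seta\,\del_5W-\nabla^aW\,\del_5\A_a\bigr)
\end{split}
\ee
Since $\nabla\Delta-\bdel^a\Delta_a=\Delta\nabla$, the first term is $\Delta\Tr(\seta\nabla P)$. The bracket in the second term is annihilated by $\nabla^e$, by (\ref{c2}) and the Bianchi identity. That term is thus $\Delta$ acting on the second line of (\ref{main}).

The last term $J(W)$ is linear in $W$. For $W=\Delta_aN^a$ one has $\nabla^a\nabla^bW=0$, and the Leibniz rule gives
\be\label{J1}
\Delta\Tr(P\,\del_5W)=\Tr\bigl(\seta\,\del_5W+\A_a\,\del_5\nabla^aW\bigr)\simeq J(W)
\ee
For $W=Y\equiv Y_1+Y_2$ one has $\nabla^eJ(Y)\simeq-\hf\ep^{eabc}\Tr\F_{bc}\del_5\A_a\simeq0$. Hence $\int\! J(Y)$ is a functional of $P$ invariant under translations of $\vte$, with $\te$ a spectator. Under $\delta P=\omega u$, the variations at $\vte=0$ are
\be
\delta\seta=u,\qquad\delta\A_a=0,\qquad\delta Y=-[P,u],\qquad\delta\nabla^aY=-\hf[\nabla^aP,u]
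\ee
With a prime denoting $\del_5$, the functional derivative of $\int\! J(Y)$ is therefore
\be
Y'+[P,\seta']-\hf[\nabla^aP,\A_a']=Y_1'+\hf[\nabla^aP',\A_a]-[P',\seta]
\ee
Euler's theorem for the quadratic and cubic parts gives
\be
J(Y)\simeq\Delta\Tr P\Bigl(\hf Y_1'+\tfrac13\bigl(\hf[\nabla^aP',\A_a]-[P',\seta]\bigr)\Bigr)
\ee
Under $\Delta$ we may integrate $\nabla^a$ by parts. This replaces $\Tr P[\nabla^aP',\A_a]$ by $\Tr P'(4[P,\seta]-[\nabla^aP,\A_a])$, so that
\be
J(Y)\simeq-\Delta\Tr P'\bigl(\hf Y_1+\tfrac13Y_2\bigr)
\ee
Together with (\ref{J1}), this is the last line of (\ref{main}), and the derivation is complete.

If nothing depends on the fifth complex coordinate, the Wess--Zumino--Witten term and the last line drop out. What remains is the $SU(4)$ prepotential action for the $\N=2,d=8$ theory that was sought in \cite{BM}.

\subsection{Gauge invariance}

The condition $\Gamma^a=0$ leaves the super-gauge transformations with parameter $\Lambda=\Delta\lambda$, where $\lambda$ is unconstrained. With $\pi=-\del_a\nabla^a\lambda$, they act on the prepotentials by
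\be\label{gauge}
\begin{gathered}
\delta e^V=e^V\Lambda,\qquad\delta P=\pi+[P,\Lambda],\qquad\delta N=\del_5\lambda+[N,\Lambda]\\
\delta N^a=[N^a,\Lambda]-\tfrac14\nabla^a\bigl(\bdel^5\lambda-[\pi,P]\bigr)+\hf[\pi,\nabla^aP]
\end{gathered}
\ee
Since $\Delta_a\pi=\del_a\Lambda$ and $\Delta\pi=0$, the first line transforms $\C$ and $\A_m$ as connections. It also gives $\delta Y=[Y,\Lambda]+L$, where, by the Leibniz rule,
\be
\begin{split}
L&=\hf[\Delta_a\pi,\nabla^aP]+\hf[\nabla^a\pi,\Delta_aP]-[\pi,\Delta P]\\
&=\Delta[\pi,P]-\hf\Delta_a[\pi,\nabla^aP]
\end{split}
\ee
Because $\Delta_a\nabla^a=-4\Delta$, the variation of $N^a$ cancels $L$, and $\delta\bA^5=\bcD^5\Lambda$. The action depends only on the gauge class of the connection, so it is invariant.

The formula for $\delta P$ holds equally in four dimensions, with $\Delta=\nabla^1\nabla^2$ and $\Delta_a=\ep_{ab}\nabla^b$. It gives the action of the residual gauge transformations on the prepotential of $\A_a$, which was left unclear in \cite{BM}.

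All further invariances are algebraic. By Section 2.2, the component fields can be taken as part of a system of coordinates on the space of prepotentials, and $S$ does not depend on the other coordinates. In particular, the equations of motion of (\ref{main}) are exactly those of (\ref{aux}).

\section{The obstruction to an $SU(5)$ superspace}

We now show that the series stops at four vector supercharges. It is enough to consider one abelian multiplet. Indeed, a formulation with adjoint-valued fields and a simple gauge algebra linearizes to identical copies of an abelian one.

By a \emph{finite formulation} we mean a local quadratic action in finitely many fields with the following property. An invertible local redefinition brings its kinetic operator to the direct sum of the Maxwell and Dirac operators, an invertible constant matrix, and a zero block. The last two blocks describe auxiliary and pure gauge fields. The fields may have either statistics and any dimension, and no rotational covariance is assumed. Gauge transformations are the null vectors of the kinetic operator.

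\emph{No finite formulation has local linear symmetries $Q,Q^1,\dots,Q^5$ such that $Q$ is the scalar supersymmetry on shell and, off shell and modulo gauge transformations,}
\be\label{five}
\{Q,Q\}=0,\qquad\{Q,Q^m\}=\bdel^m\qquad(m=1,\dots,5)
\ee

The proof compares two evaluations of a parity. Replace $\del_m,\bdel^m$ by variables $p_m,\bar p^m$. Let $\cO$ be the ring of rational functions whose denominators do not vanish identically on $\bar p=0$. It is a regular local ring with maximal ideal $(\bar p^1,\dots,\bar p^5)$.

Let $M$ be the free $\cO$-module of gauge invariant linear functions of the fields. Symmetries of the action preserve the null vectors, so $Q$ and $Q^m$ act on $M$. Its dual $M^\vee$ consists of the field variations modulo gauge transformations. We twist the dual by $(p,\bar p)\to(-p,-\bar p)$, to account for integration by parts. Each variation defines an equation of motion, which gives an exact sequence
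\be\label{ses}
0\longrightarrow M^\vee\longrightarrow M\longrightarrow M_{\rm os}\longrightarrow0
\ee
Here $M_{\rm os}$ is the module of on-shell observables, which is the same for all finite formulations. The invariance of the action says that (\ref{ses}) is compatible with $Q$, up to signs. It is thus a sequence of $\mathbb Z_2$-graded complexes. We write $h(\cdot)$ for the total length of the $Q$-cohomology.

By (\ref{five}), each $\bar p^m$ acts trivially on the cohomology of $M$, so $h(M)$ is finite. Moreover $h(M^\vee)=h(M)$, by local duality. To see this, tensor $M$ with the \v Cech complex of $\bar p^1,\dots,\bar p^5$. The cohomology does not change, because $M$ becomes acyclic when any $\bar p^m$ is inverted. The \v Cech complex has a single cohomology module, the injective hull $E$ of the residue field \cite[Sec.~3.5]{BH}. Hence $h(M)=h(M\otimes E)$. Finally $M\otimes E={\rm Hom}(M^\vee,E)$, and ${\rm Hom}(\cdot,E)$ is exact and preserves length \cite[Sec.~3.2]{BH}. The cohomology sequence of (\ref{ses}) now gives
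\be\label{even}
h(M_{\rm os})\equiv h(M)+h(M^\vee)\equiv0\pmod2
\ee

We next compute $h(M_{\rm os})$ directly from (\ref{sym}). Since $p_5$ is invertible in $\cO$, we may use the gauge $A_5=0$. The compensating gauge parameter for $Q$ is $\gamma=-\Psi_5/p_5$. The equations of motion eliminate $T$, $\bar A^5$, $\Psi_a$ and $\chi^{a5}$. In particular,
\be
p_m\bar A^m=-\bar p^aA_a,\qquad T=\hf K=\bar p^aA_a,\qquad p_5(\Psi_a+p_a\gamma)=-R_{a5}
\ee
The remaining $8+8$ fields obey only the wave equation. They form a basis of $M_{\rm os}$ over $\cO'=\cO/(p_m\bar p^m)$, and
\be
\begin{gathered}
Q\eta=\bar p^aA_a,\qquad QA_a=\frac1{2p_5}\ep_{abcd}\,\bar p^b\chi^{cd}\\
Q\chi^{ab}=\bar p^a\bar A^b-\bar p^b\bar A^a,\qquad Q\bar A^a=\bar p^a\gamma,\qquad Q\gamma=0
\end{gathered}
\ee
This is the Koszul complex of $\bar p^1,\dots,\bar p^4$, with ranks $1,4,6,4,1$. These four elements are a regular system of parameters of $\cO'$, since $\bar p^5=-p_a\bar p^a/p_5$ there. The cohomology is therefore the residue field, and $h(M_{\rm os})=1$. This contradicts (\ref{even}), and proves the statement.

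The single class is the holomorphic ghost of the Chern--Simons theory that describes the $Q$-cohomology \cite{B5,ESW}. The superspace with six odd coordinates anticipated in \cite{B5} thus cannot carry a finite formulation of the theory.

\section{Prepotentials for nine supercharges}

\subsection{The constrained formulation}

The superspace of \cite{BBBM,BBM} has odd coordinates $\te$ and $\vte^i$, with $i=1,\dots,8$. We denote its supercharges by $\Q_\alpha$, $\alpha=0,\dots,8$, and its connections collectively by $\cA$. The constraints are
\be\label{c9}
\begin{gathered}
\{\hn,\hn\}=-2\cD_+,\qquad\{\hn,\hn_i\}=-\cD_i,\qquad\{\hn_i,\hn_j\}=-2\delta_{ij}\cD_-\\
P^{+\,kl}_{ij}\,[\hn_k,\cD_l]=0
\end{gathered}
\ee
where $P^+$ projects on the ${\bf21}$ of $Spin(7)$. We use the following results of \cite[Secs.~2 and 4]{BBBM} and \cite[Sec.~3.2]{BBM}.

The solutions of (\ref{c9}) are parametrized by arbitrary component fields
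\[
\Phi=(A_i,\,A_\pm,\,\psi_i,\,\chi_{ij},\,\eta,\,G_{ij})
\]
with $\chi_{ij}$ and $G_{ij}$ in the ${\bf7}$, and by the super-gauge parameter $\kappa$ that leads out of the Wess--Zumino gauge. The lowest component of $\kappa$ vanishes. The passage between $\cA$ and $(\Phi,\kappa)$ is given by differential polynomials. The $\Q_\alpha$ act on $\Phi$ as supersymmetries $\delta_\alpha$, up to gauge transformations. They leave invariant an action $S(\Phi)$, which is the super-Yang--Mills action with auxiliary fields $G_{ij}$. If one drops all terms containing a derivative or a product of fields, the nonzero variations are
\be\label{lin}
\begin{aligned}
\delta_0A_i&=\psi_i,&\delta_0A_-&=\eta,&\delta_0\chi_{ij}&=G_{ij}\\
\delta_iA_+&=-\psi_i,\quad&\delta_iA_j&=-\delta_{ij}\eta-\chi_{ij},\quad&\delta_i\psi_j&=G_{ij}
\end{aligned}
\ee

\subsection{Resolution of the constraints and action}

For eight supercharges in four and six dimensions, non-abelian prepotentials were built order by order from the linear one of Mezincescu \cite{Mez,Kol,HST}. Our construction is in the same spirit. It avoids solving the linearized constraints explicitly, by averaging over the supersymmetries.

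We introduce an odd unconstrained superfield $U_{ij}$ in the ${\bf7}$, of dimension $-5/2$, and an even singlet $U$, of dimension $-3$. Consider the algebra of differential polynomials in $\Phi$, $\kappa$ and the components of these prepotentials. Let $\Xi$ be the odd derivation that commutes with translations and satisfies
\be
\Xi\,G_{ij}=U_{ij}|_0,\qquad\Xi\,\eta=U|_0
\ee
and annihilates all the other generators. Here $|_0$ is the lowest component. We define
\be
X=[\Q_0,[\Q_1,\dots[\Q_8,\Xi]\dots]]
\ee
This is an even derivation of dimension zero. It is linear in the prepotentials and annihilates them. On translation invariant derivations, the nine operations $[\Q_\alpha,\cdot\,]$ anticommute. Therefore $[\Q_\alpha,X]=0$ for every $\alpha$.

\emph{The constraints (\ref{c9}) are solved, for every $t$, by}
\be\label{exp}
\cA_t=\sum_{n\geqslant1}\frac{t^n}{n!}\,\bigl(X^n\cA\bigr)\Big|_{\Phi=\kappa=0}
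\ee
\emph{and the action evaluated on $\cA_1$ is}
\be\label{nine}
\boxed{\;S=\int_0^1\!dt\int d^{10}x\,d^9\te\ \Tr\Bigl(U_{ij}\,\mathbb E^{ij}(\cA_t)+U\,\mathbb E(\cA_t)\Bigr)\;}
\ee
Here $\mathbb E^{ij}$ and $\mathbb E$ are the left derivatives $\delta S/\delta G_{ij}$ and $\delta S/\delta\eta$, with each field replaced by the superfield of which it is the lowest component. The measure is normalized as $\Q_0\Q_1\cdots\Q_8$.

To prove this, note that $e^{tX}$, followed by evaluation at $\Phi=\kappa=0$, is a homomorphism of differential algebras into formal power series in the prepotentials. Let $\Phi_t,\kappa_t$ be the images of $\Phi,\kappa$. Then $\cA_t=\cA(\Phi_t,\kappa_t)$, which solves the constraints. The homomorphism commutes with the $\Q_\alpha$, because $X$ does and because $\cA=0$ is supersymmetric. The term of order $n$ in (\ref{exp}) is thus a local superfield, polynomial in the prepotentials and their superspace derivatives. Finally, $\Q_\alpha S=0$ gives
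\be
XS=\Q_0\cdots\Q_8\,(\Xi S)=\int d^{10}x\,d^9\te\ \Tr\bigl(U_{ij}\,\mathbb E^{ij}+U\,\mathbb E\bigr)
\ee
Since $\frac{d}{dt}S(\Phi_t)$ is the image of $XS$, integration over $t$ gives (\ref{nine}).

\subsection{Equivalence with the component theory}

We must still check that (\ref{exp}) reaches all solutions, and that (\ref{nine}) has no additional degrees of freedom. We first drop derivatives and products, as in (\ref{lin}). Gauge transformations are then trivial, and the $\delta_\alpha$ anticommute.

The linear combinations of fields annihilated by all $\delta_\alpha$ are exactly those of $G_{ij}$ and $\eta$. Indeed, by (\ref{lin}), $\delta_0$ excludes $A_i$, $A_-$ and $\chi_{ij}$, and $\delta_i$ then excludes $A_+$ and $\psi_j$.

Let $\ell$ be a nonzero linear combination of the $\Phi$. For a subset $I\subset\{0,\dots,8\}$ with complement $I^c$, let $\delta_I$ and $\Q_I$ be the ordered products. Expanding the nested commutator gives
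\be
X\ell=\sum_I\pm\,\Q_{I^c}\,\Xi\,(\delta_I\ell)
\ee
Different subsets involve different components of the prepotentials, so the terms cannot cancel. Choose $I$ maximal with $\delta_I\ell\ne0$. Then $\delta_I\ell$ is annihilated by all $\delta_\alpha$, so it is a nonzero combination of $G_{ij}$ and $\eta$. Hence $\Xi(\delta_I\ell)\ne0$, and $X\ell\ne0$.

The map $\ell\mapsto X\ell$ is therefore injective. We can choose a basis $(u,w)$ of the components of the prepotentials, homogeneous in dimension, with one $u$ for each $\Phi$ and such that
\be\label{tri}
\Phi_1=u+(\text{terms containing a derivative or a product})
\ee
This relation is solved for $u$ by iteration. At a fixed order in the fields, the dimension bounds the number of derivatives. So $(u,w)\mapsto(\Phi_1,w)$ is an invertible change of variables, local at each order. In the new variables, (\ref{nine}) is $S(\Phi_1)$ and does not depend on $w$. The $w$ are algebraic gauge degrees of freedom, and the equations of motion are those of super-Yang--Mills theory.

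On the slice $w=0$, all remaining components have positive dimension. The series (\ref{exp}) and the inverse of (\ref{tri}) then terminate. Every solution of (\ref{c9}) is therefore super-gauge equivalent to one of the form (\ref{exp}).

The number of prepotentials cannot be lowered. In any supersymmetric parametrization satisfying (\ref{tri}), the eight fields $G_{ij},\eta$ correspond at lowest order to independent combinations annihilated by all the supercharges. An unconstrained superfield supplies only one such combination, its highest component. At least eight superfields are needed.

\end{document}
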